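\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\dens}{\overline{dens}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Sep}{Sep}
\newcommand{\OSD}{\mathrm{OSD}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\DB}{D_{\mathrm{B}}}
\newcommand{\lmin}{\lambda_{\mathrm{L}}^{\min}}
\newcommand{\lmax}{\lambda_{\mathrm{L}}^{\max}}
\newcommand{\ldc}{\lambda_{\mathrm{dc}}}
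\newcommand{\exend}{\hfill$\Diamond$}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Orbit separation dimension by counting]
  {Orbit separation dimension of inflation tilings\\[2mm]
   by counting positions in a supertile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Baake, G\"ahler and Gohlke bounded the orbit separation dimension
  of a primitive inflation tiling with pure-point spectrum from both
  sides, in terms of two Lyapunov exponents. We give a short proof of
  their theorem, and of the closed formula that follows from it. The
  argument is a direct count, which uses no iterated function system
  and no passage to the maximal equicontinuous factor.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Amorphic complexity is a conjugacy invariant for dynamical systems of
zero entropy. It is due to Fuhrmann, Gr\"oger and J\"ager
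\cite{FGJ16}, and was extended to group actions in \cite{FGJK23}. Let
$\RR^d$ act continuously on a compact metric space $(\XX,\dist)$. We
write $B_L(t)$ for the closed ball of radius $L$ around $t$, put
$B_L=B_L(0)$, and measure subsets of $\RR^d$ by their upper density
$\dens(A)=\limsup_{L\to\infty}|A\cap B_L|/|B_L|$. For $\delta>0$, set
\[
  D_\delta(x,y) \,=\,
  \dens\,\{t\in\RR^d : \dist(x-t,y-t)\ge\delta\},
\]
and let $\Sep(\delta,\nu)$ be the largest size of a subset of $\XX$ in
which $D_\delta(x,y)\ge\nu$ holds for all $x\ne y$. The invariant is
\begin{equation}\label{eq:osd}
  \OSD(\XX,\RR^d) \,=\, \sup_{\delta>0}\,\limsup_{\nu\searrow 0}\,
  \frac{\log\Sep(\delta,\nu)}{-\log\nu},
\end{equation}
where we adopt the name \emph{orbit separation dimension} from
\cite{BGG25}.

For substitutions of constant length, Fuhrmann and Gr\"oger
\cite{FG20} estimated this number by means of an iterated function
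system, and Gr\"oger and Krawczyk \cite{GK26} have since determined it
for all primitive substitutions of that kind. Self-similar tilings of
$\RR^d$ were treated by Baake, G\"ahler and Gohlke. Their main result
\cite[Thm.~4.13]{BGG25} bounds the $\OSD$ by the extremal rates at
which the inflation reduces the density of the region where two
tilings differ. To prove it, they choose control points, pass to a
transversal, and identify the $\OSD$ with the box dimension of the
image of the transversal in the maximal equicontinuous factor (MEF).
This image is the attractor of a graph-directed iterated function
system. They verify the strong open set condition for it from the
structure of the fibres over the MEF, and then apply a theorem of
Edgar and Golds \cite{EG99}. The recent survey \cite{BGKMM26}
describes the same route, and we know of no other one for tilings.

We show that none of these steps is needed. Let $\lambda$ be the
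inflation factor, and suppose that $n$ inflation steps reduce the
density of discrepancies by a factor between $r_n$ and $R_n$. Two
tilings that share a supertile of level $n$ then differ on a set of
density at most $R_n$. Two tilings that share no such supertile differ
on a set of density at least $c\,r_n$, as one sees by going to the
highest level at which they do share one. Since the origin has about
$\lambda^{dn}$ distinguishable positions in a supertile of level $n$,
both bounds follow by counting.

From \cite{BGG25}, we take the definitions and the idea of comparing
$D_\delta$ with the density of discrepancies, but we assume none of its
results. Apart from basic properties of inflation tilings, the proof
rests on recognisability and on mean equicontinuity, both of which are
also used there.

These two facts are stated in Section~\ref{sec:prelim}.
Section~\ref{sec:disc} contains some elementary density estimates, and
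the theorem is proved in Section~\ref{sec:count}. In
Section~\ref{sec:overlap}, we express the rates through the
discrepancy inflation, which gives the closed formula of
\cite[Cor.~4.15]{BGG25}. A few comments follow in
Section~\ref{sec:conc}.

\section{Preliminaries}\label{sec:prelim}

The setting is that of \cite{BGG25}; see \cite{TAO,Sol97} for
background. A \emph{tile} is a compact subset of $\RR^d$, possibly
labelled, which is the closure of its interior and has a boundary of
measure zero. A tiling is regarded as a set of tiles. Two tilings
\emph{agree on} $A\subseteq\RR^d$ if they have the same tiles meeting
$A$.

Let $\varrho$ be a primitive (stone) inflation with factor
$\lambda>1$, on finitely many prototiles. Thus, $\varrho(T)$ is a patch
with support $\lambda T$, and $\varrho(T+t)=\varrho(T)+\lambda t$. We
assume that its hull $\XX$ has finite local complexity. Then, $\XX$ is
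compact, minimal and uniquely ergodic, and $\varrho$ maps $\XX$
continuously onto itself. By minimality, each finite patch that occurs
in $\XX$ has relatively dense translates in every $x\in\XX$, with gaps
bounded independently of $x$. Throughout, $(\XX,\RR^d)$ is assumed to
have \emph{pure-point spectrum} and to be \emph{non-periodic}, so that
$x+t\ne x$ for all $x\in\XX$ and $t\ne0$.

Fix $a,b>0$ such that every tile contains a ball of radius $a$ and has
diameter at most $b$. Since the tiles of a tiling have disjoint
interiors,
\begin{equation}\label{eq:shift}
  x \text{ and } x+u \text{ have no tile in common if } 0<|u|<2a .
\end{equation}

The tiling metric $\dist(x,y)$ is the infimum, capped at $2^{-1/2}$,
of all $\varepsilon>0$ such that $x-t_1$ and $y-t_2$ agree on
$B_{1/\varepsilon}$ for some $t_1,t_2\in B_\varepsilon$. The definition
immediately gives the following.
\begin{itemize}\itemsep=2pt
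\item[(M1)] If $x$ and $y$ agree on $B_{1/\varepsilon}$ and
  $|u|\le\varepsilon$, then $\dist(x,y+u)\le\varepsilon$.
\item[(M2)] If $\dist(x,y)<\delta\le\frac12$, there is a $u$ with
  $|u|<2\delta$ such that all tiles of $x$ that contain the origin
  belong to $y+u$.
\end{itemize}

Our first external input is recognisability, in its usual local
form.\footnote{The theorem in \cite{Sol98} asserts that $\varrho$ is
  injective on $\XX$. To obtain the local form, take $t=0$. As
  $\varrho^{-1}$ is uniformly continuous, for large $\ell\ge\lambda b$,
  (M2) puts each tile $T\ni0$ of $x$ into $y+u$, with
  $|u|<a/\lambda$. Then, $\varrho(y)$ and $\varrho(y)+\lambda u$ both
  contain $\varrho(T)$, so $u=0$ by \eqref{eq:shift}.}

\begin{theorem}[\cite{Sol98}]\label{thm:rec}
  There is an $\ell>0$ such that $x,y\in\XX$ agree on $\{t\}$ whenever
  $\varrho(x)$ and $\varrho(y)$ agree on $B_\ell(\lambda t)$. \qed
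\end{theorem}

The second one concerns the Besicovitch pseudometric
\[
  \DB(x,y) \,=\, \limsup_{L\to\infty}\frac{1}{|B_L|}
  \int_{B_L}\dist(x-t,y-t)\,\mathrm{d}t .
\]
All eigenfunctions of $(\XX,\RR^d)$ can be chosen continuous
\cite{Sol07}, and a strictly ergodic action of $\RR^d$ with pure-point
spectrum and continuous eigenfunctions is mean equicontinuous
\cite[Cor.~1.6]{FGL22}. This gives the following statement.

\begin{theorem}[\cite{Sol07,FGL22}]\label{thm:me}
  One has $\DB(x,y)\to0$ as $\dist(x,y)\to0$, uniformly on
  $\XX\times\XX$. \qed
\end{theorem}

\section{The discrepancy density}\label{sec:disc}

\begin{definition}
  Two tilings $x,y\in\XX$ are \emph{linked} if they have a tile in
  common. Their \emph{discrepancy set} $\disc(x,y)$ is the union of the
  tiles that belong to exactly one of them, and
  $D(x,y)=\dens\bigl(\disc(x,y)\bigr)$.
\end{definition}

If $x$ and $y$ are not linked, then $D(x,y)=1$. If they are, so are
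$\varrho(x)$ and $\varrho(y)$. Upper density is invariant under
translations and dilations. In particular, $D$, $D_\delta$ and $\DB$ do
not change when both arguments are translated by the same vector.

For linked $x$ and $y$, the tilings $\varrho^n(x)$ and $\varrho^n(y)$
agree on some ball of radius $a\lambda^n$. Moving its centre to the
origin, we obtain from (M1) and Theorem~\ref{thm:me} that
\begin{equation}\label{eq:eps}
  \varepsilon_n \,:=\, \sup\bigl\{
  \DB\bigl(\varrho^n(x),\varrho^n(y)\bigr) : x,y \text{ linked}\bigr\}
  \,\xrightarrow{\,n\to\infty\,}\, 0 .
\end{equation}
The next lemma is a version of the Meyer property, which was derived
from pure-point spectrum by Lee and Solomyak \cite{LS08}. In the form
that we need, it follows quickly from \eqref{eq:eps}.

\begin{lemma}\label{lem:meyer}
  There is an $\eta\in(0,1)$ such that, if $y$ and $y+u$ are joined by
  a chain of at most four links in $\XX$, then $u=0$ or $|u|>\eta$.
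\end{lemma}

\begin{proof}
  By compactness and non-periodicity, there is a $\gamma>0$ with
  $\dist(z,z+v)\ge\gamma$, and hence $\DB(z,z+v)\ge\gamma$, for all
  $z\in\XX$ and $1\le|v|\le\lambda$. Choose $m\ge1$ with
  $4\varepsilon_n<\gamma$ for all $n\ge m$, and set
  $\eta=\lambda^{-m}$. If $0<|u|\le\eta$, some $n\ge m$ satisfies
  $1\le\lambda^n|u|\le\lambda$. Inflating the chain $n$ times gives the
  contradiction
  $\gamma\le\DB\bigl(\varrho^n(y),\varrho^n(y)+\lambda^nu\bigr)
  \le4\varepsilon_n<\gamma$.
\end{proof}

\begin{lemma}\label{lem:D}
  The following estimates hold for all $x,y\in\XX$.
  \begin{enumerate}\itemsep=2pt
  \item $c\,D(x,y)\le D\bigl(\varrho(x),\varrho(y)\bigr)\le D(x,y)$,
    with a constant $c\in(0,1)$.
  \item $D_\delta(x,y+u)\le C\,D(x,y)$ for $|u|\le\delta/2$, with a
    constant $C$ that depends only on $\delta>0$.
  \item $D(x,y)\le D_\delta(x,y)$ if $x$ and $y$ are linked and
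    $\delta\le\eta/2$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For $s>0$, let $N_s(x,y)$ be the set of $t$ such that $x$ and $y$ do
  not agree on $B_s(t)$. For such a $t$, the ball $B_{s+b}(t)$ contains
  a whole tile of $\disc(x,y)$, so
  $|\disc(x,y)\cap B_{s+b}(t)|\ge|B_a|$. Integrating over $t\in B_L$
  gives
  $|B_a|\,|N_s(x,y)\cap B_L|\le|B_{s+b}|\,|\disc(x,y)\cap B_{L+s+b}|$,
  whence
  \begin{equation}\label{eq:thick}
    \dens\bigl(N_s(x,y)\bigr)\,\le\,
    \Bigl(\frac{s+b}{a}\Bigr)^{d} D(x,y).
  \end{equation}

  Claim (1) follows from \eqref{eq:thick} and the inclusions
  \[
    \disc\bigl(\varrho(x),\varrho(y)\bigr)\,\subseteq\,
    \lambda\disc(x,y)\,\subseteq\,
    N_\ell\bigl(\varrho(x),\varrho(y)\bigr).
  \]
  The first holds because a common tile inflates to a common patch, and
  the second is Theorem~\ref{thm:rec}.

  By (M1), $\dist(x-t,y+u-t)\ge\delta$ forces $t\in N_{2/\delta}(x,y)$.
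  So, \eqref{eq:thick} also gives (2).

  For (3), suppose that $\dist(x-t,y-t)<\delta$. By (M2), the tiles of
  $x$ that contain $t$ belong to $y+u$, for some $|u|<\eta$. Then,
  $y,\,x,\,y+u$ is a chain of links, so $u=0$ by
  Lemma~\ref{lem:meyer}. The same holds with $x$ and $y$ interchanged,
  and hence $t\notin\disc(x,y)$.
\end{proof}

There are linked pairs with $D>0$. Indeed, take $x$ and $t\ne0$ such
that $x$ and $x+t$ are linked, and write $x=\varrho^n(z)$ with
$2a\lambda^n>|t|$. Then, $D(z,z+\lambda^{-n}t)=1$ by \eqref{eq:shift},
so $D(x,x+t)\ge c^n$.

\begin{definition}\label{def:rates}
  For $n\ge0$, let $r_n$ be the largest and $R_n$ the smallest number
  such that
  \[
    r_n\,D(x,y)\,\le\,D\bigl(\varrho^n(x),\varrho^n(y)\bigr)
    \,\le\,R_n\,D(x,y)\qquad\text{for all linked } x,y\in\XX .
  \]
  The minimal and maximal \emph{Lyapunov exponents} are
  \[
    \lmin=\lim_{n\to\infty}\frac{\log r_n}{n}
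    \qquad\text{and}\qquad
    \lmax=\lim_{n\to\infty}\frac{\log R_n}{n} .
  \]
\end{definition}

By Lemma~\ref{lem:D}(1), we have $c^n\le r_n\le R_n\le1$, and $r_n$ is
non-increasing. Since inflation preserves links, $r_{n+m}\ge r_nr_m$
and $R_{n+m}\le R_nR_m$, so the limits exist by Fekete's lemma.

In \cite{BGG25}, the rates are defined through pairs of tilings with a
common tile whose control point is at the origin. Every linked pair has
a translate of this kind, so Definition~\ref{def:rates} gives the same
numbers.

\section{The counting argument}\label{sec:count}

The following dichotomy takes the place of the open set condition.

\begin{lemma}\label{lem:key}
  Let $x,y\in\XX$ and $n\ge0$. Then,
  $D\bigl(\varrho^n(x),\varrho^n(y)\bigr)$ is at most $R_n$ if $x$ and
  $y$ are linked, and at least $c\,r_n$ if they are not.
\end{lemma}

\begin{proof}
  The first claim holds because $D\le1$. For the second, write
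  $x_k=\varrho^k(x)$ and $y_k=\varrho^k(y)$. If $x_n$ and $y_n$ are not
  linked, then $D(x_n,y_n)=1$. Otherwise, let $k\in\{1,\dots,n\}$ be
  the first index for which $x_k$ and $y_k$ are linked. Then,
  $D(x_{k-1},y_{k-1})=1$, so $D(x_k,y_k)\ge c$ by
  Lemma~\ref{lem:D}(1). Hence,
  $D(x_n,y_n)\ge r_{n-k}\,D(x_k,y_k)\ge c\,r_n$.
\end{proof}

\begin{prop}\label{prop:count}
  For each $\delta>0$, there are constants $K,\kappa>0$ such that, for
  all large $n$,
  \begin{enumerate}\itemsep=2pt
  \item $\Sep(\delta,\nu)\le K\lambda^{dn}$ \ if \ $\nu>KR_n$;
  \item $\Sep(\delta,\nu)\ge\kappa\lambda^{dn}$ \ if \
    $\nu\le c\,r_n$ and $\delta\le\eta/2$.
  \end{enumerate}
\end{prop}

\begin{proof}
  (1) Position the prototiles $T_i$ so that each contains the origin.
  As $\varrho^n$ is onto, every $y\in\XX$ can be written as
  $y=\varrho^n(x)+t$, where $x$ contains one of the $T_i$ and
  $|t|\le b\lambda^n$. Cut $B_{b\lambda^n}$ into $O(\lambda^{dn})$
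  cells of diameter at most $\delta/2$, and sort the tilings $y$ into
  $O(\lambda^{dn})$ classes according to $i$ and the cell of $t$. If
  $y$ and $y'=\varrho^n(x')+t'$ are in the same class, then $x$ and
  $x'$ are linked. Lemmas~\ref{lem:D}(2) and \ref{lem:key} give
  \[
    D_\delta(y,y')\,=\,
    D_\delta\bigl(\varrho^n(x),\varrho^n(x')+t'-t\bigr)\,\le\,CR_n .
  \]
  For $\nu>CR_n$, a separated set thus meets each class at most once.

  (2) Fix $x\in\XX$ and a prototile $T$, and let $P_n$ be the set of
  all $t$ with $|t|<a\lambda^n$ and $T+t\in\varrho^n(x)$. Translates of
  $T$ occur with bounded gaps, so $P_n$ has at least
  $\kappa\lambda^{dn}$ elements for large $n$. Consider the tilings
  \[
    y_t\,=\,\varrho^n(x)-t\,=\,\varrho^n(x-\lambda^{-n}t),
    \qquad t\in P_n .
  \]
  They all contain $T$, so any two are linked. For $t\ne t'$, however,
  $x-\lambda^{-n}t$ and $x-\lambda^{-n}t'$ are not linked, by
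  \eqref{eq:shift}. Lemmas~\ref{lem:D}(3) and \ref{lem:key} give
  $D_\delta(y_t,y_{t'})\ge D(y_t,y_{t'})\ge c\,r_n$.
\end{proof}

We now obtain the theorem of Baake, G\"ahler and Gohlke. For the
moment, a fraction with denominator $0$ is read as $+\infty$;
Proposition~\ref{prop:rates} will show that this does not occur.

\begin{theorem}\label{thm:main}
  Let $(\XX,\RR^d)$ be a non-periodic tiling dynamical system with
  pure-point spectrum, generated by a primitive inflation with factor
  $\lambda$ as in Section~$\ref{sec:prelim}$. Then,
  \[
    \frac{d\log\lambda}{-\lmin}\,\le\,\OSD(\XX,\RR^d)\,\le\,
    \frac{d\log\lambda}{-\lmax} .
  \]
  The same bounds hold with $\liminf$ in place of $\limsup$ in
  \eqref{eq:osd}.
\end{theorem}

\begin{proof}
  Let $\delta\le\eta/2$ and $0<\theta<\exp(\lmin)$. For small $\nu$,
  the integer $n=\lfloor\log\nu/\log\theta\rfloor$ is large, and
  $\nu\le\theta^n\le c\,r_n$. By Proposition~\ref{prop:count}(2),
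  \[
    \liminf_{\nu\searrow0}\frac{\log\Sep(\delta,\nu)}{-\log\nu}
    \,\ge\,\frac{d\log\lambda}{-\log\theta}.
  \]
  Now, let $\delta>0$ be arbitrary and $\exp(\lmax)<\theta<1$. For
  small $\nu$ and $n=\lceil\log\nu/\log\theta\rceil$, we have
  $\nu\ge\theta^n>KR_n$. By Proposition~\ref{prop:count}(1), the
  corresponding $\limsup$ is at most $d\log\lambda/(-\log\theta)$. It
  remains to let $\theta$ tend to $\exp(\lmin)$ and to $\exp(\lmax)$,
  respectively.
\end{proof}

\begin{remark}
  We have averaged over balls, while \cite{BGG25} admits any F{\o}lner
  sequence. This makes no difference to the $\OSD$ \cite{FGJK23}, nor
  to the value of $D$ on a linked pair. To see the latter, note that
  two close points of the orbit of such a pair in $\XX\times\XX$ agree
  on a large ball, up to a small shift in each component. By
  Lemma~\ref{lem:meyer}, the two shifts are equal. So,
  $(x,y)\mapsto|\disc(x,y)\cap B_1|/|B_1|$ is uniformly continuous on
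  the orbit, whose closure is uniquely ergodic
  \cite[Thm.~1.2]{FGL22}. The averages of this function therefore have
  the same limit along all F{\o}lner sequences, and this limit is the
  density of the discrepancy set. \exend
\end{remark}

\section{The discrepancy inflation}\label{sec:overlap}

It remains to compute the exponents. Here, we follow the ideas of
Solomyak \cite{Sol97} and of \cite[Prop.~4.14]{BGG25}. An
\emph{overlap} of two linked tilings $x,y$ is a pair $(T,S)$ of tiles
$T\in x$ and $S\in y$ whose interiors meet. Its support is $T\cap S$,
and its \emph{type} is its class under translation. It is a
\emph{coincidence} if $T=S$, and a \emph{discrepancy} otherwise.

\begin{lemma}\label{lem:overlaps}
  There are finitely many overlap types. Each of them occurs relatively
  densely in some linked pair of the form $(z,z+t)$.
\end{lemma}

\begin{proof}
  Let $(T,S)$ be an overlap of the linked pair $x,y$. If $(T,S+u)$ is
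  an overlap of the linked pair $x',y'$, then $y,\,x,\,x',\,y',\,y+u$
  is a chain of four links, so $u=0$ or $|u|>\eta$. Given $T$, the
  possible positions of a tile of a given type thus form a bounded,
  $\eta$-separated set. This proves finiteness.

  Let $U$ be a common tile of $x$ and $y$. Any $z\in\XX$ contains
  translates $\{T,U\}+s$ and $\{S,U\}+s'$. With $t=s-s'$, the tilings
  $z$ and $z+t$ share $U+s$. Each translate of the patch
  $\{T+s,S+s'\}$ in $z$ gives them an overlap of the type of $(T,S)$,
  and these translates are relatively dense.
\end{proof}

Our overlap types are thus those of \cite{BGG25}, where they are taken
from pairs $(z,z+t)$ with a return vector $t$. The inflation of $(T,S)$
consists of the overlaps between tiles of $\varrho(T)$ and tiles of
$\varrho(S)$. Their supports partition $\lambda(T\cap S)$ up to a null
set, and a coincidence produces only coincidences.

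Let $i,j$ run through the discrepancy types, and let $M_{ji}$ be the
number of overlaps of type $j$ in the inflation of one of type $i$.
Denote by $\ldc$ the spectral radius of $M$, and by $\lambda_i$ that of
its restriction to the types that can be reached from $i$, including
$i$ itself. Then, $\ldc=\max_i\lambda_i$.

\begin{prop}\label{prop:rates}
  One has
  \[
    \lmax\,=\,\log\ldc-d\log\lambda\,<\,0
    \qquad\text{and}\qquad
    \lmin\,\ge\,\min_i\,\log\lambda_i-d\log\lambda .
  \]
\end{prop}

\begin{proof}
  Let $v_i$ be the volume of an overlap of type $i$. After $n$
  inflation steps, discrepancies fill the fraction
  \[
    q_i(n)\,=\,\frac{1}{\lambda^{dn}v_i}\sum_j v_j\,(M^n)_{ji}
  \]
  of its inflated support. If $j$ can be reached from $i$, the $j$th
  column sum of $M^n$ is at most a constant multiple of the $i$th one.
  So, Gelfand's formula gives $q_i(n)^{1/n}\to\lambda_i/\lambda^d$.

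  For linked $x$ and $y$, the discrepancy overlaps partition
  $\disc(x,y)$, up to a null set, into pieces of bounded diameter. The
  set $\lambda^{-n}\disc\bigl(\varrho^n(x),\varrho^n(y)\bigr)$ is
  contained in $\disc(x,y)$ and fills the fraction $q_i(n)$ of each
  piece of type $i$. Hence,
  \begin{equation}\label{eq:q}
    \min_i q_i(n)\,\le\,r_n\,\le\,R_n\,\le\,\max_i q_i(n).
  \end{equation}
  By Lemma~\ref{lem:overlaps}, the pieces of type $i$ cover a set of
  upper density $f_i>0$ for a suitable linked pair $x,y$. For this
  pair,
  \[
    f_i\,q_i(n)\,\le\,D\bigl(\varrho^n(x),\varrho^n(y)\bigr)\,\le\,
    \min\{R_n,\,2\varepsilon_n/\eta\},
  \]
  where we used Lemma~\ref{lem:D}(3) with $\delta=\eta/2$, together
  with $\delta D_\delta\le\DB$. The bound by $R_n$ and \eqref{eq:q}
  give the stated expressions for the exponents. The other bound and
  \eqref{eq:eps} show that $q_i(n)\to0$ for all $i$. Thus, $R_n<1$ for
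  some $n$, and $\lmax<0$ by submultiplicativity.
\end{proof}

Together with Theorem~\ref{thm:main}, this gives the closed formula.

\begin{coro}\label{coro:formula}
  If $\lambda_i=\ldc$ for all $i$, in particular if $M$ is primitive,
  then
  \[
    \pushQED{\qed}
    \OSD(\XX,\RR^d)\,=\,
    \frac{d\log\lambda}{d\log\lambda-\log\ldc} . \qedhere\popQED
  \]
\end{coro}

\begin{remark}\label{rem:sharp}
  If $M$ is irreducible, it has a positive left eigenvector, so every
  $q_i(n)$ is comparable to $(\ldc/\lambda^d)^n$. Then, \eqref{eq:q}
  and Proposition~\ref{prop:count} give more than the exponent: for
  fixed $\delta\le\eta/2$, the ratio of $\Sep(\delta,\nu)$ to
  $\nu^{-\OSD}$ stays between two positive constants as
  $\nu\searrow0$. \exend
\end{remark}

\begin{example}
  Consider the period doubling rule $0\mapsto01$, $1\mapsto00$ on unit
  intervals. Linked tilings have the same vertices, so the discrepancy
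  types are $(0,1)$ and $(1,0)$. Each inflates to a coincidence and one
  copy of the other. Hence, $r_n=R_n=2^{-n}$, and $\Sep(\delta,\nu)$ is
  of exact order $1/\nu$ for small $\delta$. This recovers the known
  value $\OSD=1$; compare \cite{FG20}. \exend
\end{example}

\section{Concluding remarks}\label{sec:conc}

The two external inputs have separate roles. Recognisability provides
the constant $c$, which limits the loss at the one inflation step where
two tilings become linked. Mean equicontinuity excludes small shifts
between linked tilings, and shows that $\lmax$ is negative. The upper
bound in Theorem~\ref{thm:main} needs neither. Its proof is the usual
covering by cylinder sets, which also underlies the upper estimate for
iterated function systems in \cite{EG99}.

We have not addressed the exact value of the $\OSD$ when
$\lmin<\lmax$. For constant-length substitutions, it is governed by the
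leading discrepancy eigenvalue \cite{GK26}, whereas the direct product
in \cite[Sec.~7.2]{BGG25} shows that neither bound need be attained for
planar tilings.

\end{document}
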